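\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The asymptotic Littlewood--Paley conjecture]{On the asymptotic Littlewood--Paley conjecture and powers of univalent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It follows from the work of de Branges that, among normalized univalent functions, the Koebe function maximizes every coefficient of $(f(z)/z)^\la$ when $\la\ge1$. Hayman and Hummel left open whether it is at least asymptotically extremal when $1/2\le\la<1$. We show that the answer depends on $\la$. It is negative for $\la=1/2$ and for slightly larger exponents. In particular, there is an absolute constant $c>1$ such that for every odd $n\ge5$ some odd univalent function has $|c_n|\ge c$. The answer is affirmative for $4/5\le\la<1$, where even the difference between the maximum and the Koebe coefficient tends to zero. For functions with real coefficients the Koebe function is asymptotically extremal exactly when $\la\ge1/2$. The main tools are Bombieri's second variation and a positivity result for ${}_4F_3$ polynomials.
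\end{abstract}

\maketitle

\section{Introduction}

As usual, $S$ is the family of univalent functions $f(z)=z+a_2z^2+\ldots$ in the unit disk $\D$, and $K(z)=z/(1-z)^2$ is the Koebe function. In 1932 Littlewood and Paley \cite{LP} proved that the coefficients of the odd functions
$$
\sqrt{f(z^2)}=z+c_3z^3+c_5z^5+\ldots,\qquad f\in S,
$$
are bounded by an absolute constant. They conjectured that $|c_n|\le1$, which would have implied the Bieberbach conjecture $|a_n|\le n$. Fekete and Szeg\H o \cite{FS} found that $\max|c_5|=\frac12+e^{-2/3}>1$, and Schaeffer and Spencer \cite{SS} showed that $\max|c_n|>1$ for every odd $n\ge5$. However, Hayman \cite{H55} proved that for each fixed odd function $|c_n|\le1$ from some index on. This leaves the asymptotic form of the conjecture: does $\max|c_n|$ tend to $1$ as $n\to\infty$ through odd values?

The question is a case of Hayman's problem on powers of univalent functions \cite[Problem 6.36]{HL}. For $\la>0$ we write
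$$
\Big(\frac{f(z)}z\Big)^{\la}=\sum_{n=0}^\infty b_n(\la,f)z^n,\qquad M_n(\la)=\max_{f\in S}|b_n(\la,f)|,
$$
so that $a_{n+1}=b_n(1,f)$ and $c_{2n+1}=b_n(\frac12,f)$. We have $b_n(\la,K)=d_n(2\la)$, where
$$
d_n(\al)=\frac{(\al)_n}{n!}\sim\frac{n^{\al-1}}{\Gamma(\al)},\qquad (\al)_n=\al(\al+1)\cdots(\al+n-1).
$$
Aharonov, Grinshpan, and Hayman and Hummel independently deduced from de Branges' theorem \cite{dB} that $M_n(\la)=d_n(2\la)$ for all $n$ when $\la\ge1$ (see \cite[Update 6.36]{HL}). This is false when $\la<1$. Hayman and Hummel \cite{HH} therefore studied the weaker statement
\begin{equation}\label{asy}
\lim_{n\to\infty}\frac{M_n(\la)}{d_n(2\la)}=1,
\end{equation}
which for $\la=1$ is the asymptotic Bieberbach conjecture. They showed that the limit exists for $\la>1/4$ and that \eqref{asy} fails for $\la<0.499$. As far as we know, \eqref{asy} has been neither proved nor disproved for any $\la\in[\frac12,1)$.

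Our first theorem shows that the failure reaches the odd functions and goes beyond them. The same construction applies to successive coefficients, whose moduli differ by at most an absolute constant \cite{H63}, and by exactly $1$ for the Koebe function.

\begin{theorem}\label{T1}
There is a number $\la_0>1/2$ such that
\begin{equation}\label{fail}
\liminf_{n\to\infty}\frac{M_n(\la)}{d_n(2\la)}>1
\end{equation}
for all $0<\la<\la_0$. Moreover,
\begin{equation}\label{succ}
\liminf_{n\to\infty}\,\max_{f\in S}\big(|a_{n+1}|-|a_n|\big)>1.
\end{equation}
\end{theorem}

The logarithmic coefficients of $f$ are defined by $\log(f(z)/z)=2\sum_{k\ge1}\gamma_kz^k$. Milin's lemma \cite[Ch.~5]{Du} states that
\begin{equation}\label{milin}
\sum_{k=1}^n\Big(k|\gamma_k|^2-\frac1k\Big)<0.312,\qquad f\in S,\ n\ge1.
\end{equation}

\begin{corollary*}
There is an absolute constant $c>1$ with the following properties.\\
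(a) For every odd $n\ge5$ some odd function in $S$ has $|c_n|\ge c$.\\
(b) For every large odd $n$ some odd function in $S$ has both $|c_n|\ge c$ and $|c_{n+2}|\ge c$.\\
(c) For every $n\ge2$ the maximum over $S$ of the sum in \eqref{milin} is at least $2\log c$.
\end{corollary*}

Thus the Littlewood--Paley conjecture is false even asymptotically. Our second theorem goes in the opposite direction. It shows that, for a range of exponents below $1$, the Koebe bound is correct up to an additive error that tends to zero.

\begin{theorem}\label{T2}
Let $4/5\le\la<1$. Then for all $n\ge1$
\begin{equation}\label{upper}
M_n(\la)\le d_n(2\la)\exp\frac{2+2\log(n+3)}{n+1}.
\end{equation}
Hence \eqref{asy} holds, and in fact $M_n(\la)-d_n(2\la)\to0$. This difference is strictly positive for all large $n$.
\end{theorem}

Let $M_n^{\R}(\la)$ be the maximum of $|b_n(\la,f)|$ over the functions in $S$ with real coefficients. For this subclass we have a complete answer.

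\begin{theorem}\label{T3}
Let $\la>0$. Then $M_n^{\R}(\la)/d_n(2\la)\to1$ if and only if $\la\ge1/2$.
\end{theorem}

Consequently, for large odd $n$ no odd function that maximizes $|c_n|$ has real coefficients, even after a rotation.

There is a parallel with Bombieri's conjecture \cite{Bom} on the behavior of the coefficients near $K$. That conjecture holds for real coefficients, but Greiner and Roth \cite{GR} disproved it in $S$. Leung \cite{Le} and Efraimidis \cite{Ef} then obtained infinitely many counterexamples from Bombieri's second variation, and their work suggested our approach to Theorem \ref{T1}. After letting $n\to\infty$, we find that the second variation is a weighted $L^2$ norm, taken with a minus sign, plus a double integral. For $\la=1/2$ the weight has infinitely many double zeros. Concentrating the variation at two neighboring zeros removes the first term and leaves the second one positive.

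For Theorem \ref{T2} we use de Branges' method with a different family of weights. The weights required by the Lebedev--Milin inequality are not admissible in that method, but we find admissible ones that differ from them by at most a shift of the index.

We have not computed $c$ or $\la_0$, and our results do not decide the range $\la_0\le\la<4/5$. They suggest the following.

\begin{conjecture*}
There is a number $\la_*\in(\frac12,\frac45)$ such that \eqref{asy} holds if and only if $\la\ge\la_*$.
\end{conjecture*}

\section{Auxiliary lemmas}

We write $[z^n]g$ for the $n$-th Taylor coefficient of $g$ and set $d_n(\al)=0$ for $n<0$. We begin with two known results. The first is an inequality of Lebedev and Milin \cite[Ch.~2]{Mi}. Since it is usually quoted for special exponents, we include its proof.

\begin{lemma}[Lebedev--Milin]\label{LM}
Let $f\in S$, $\al=2\la>0$ and $d_n=d_n(\al)$. Then
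$$
|b_n(\la,f)|\le d_n\exp\Big\{\frac{\la}{d_n}\sum_{k=1}^nd_{n-k}\Big(k|\gamma_k|^2-\frac1k\Big)\Big\},\qquad n\ge1.
$$
\end{lemma}

\begin{proof}
Put $D_n=\sum_{k<n}d_k=nd_n/\al$ and
$$
X_n=\frac1{D_n}\sum_{k=1}^nd_{n-k}\big(k^2|\gamma_k|^2-1\big),\qquad B_n=\frac1{D_n}\sum_{k<n}\frac{|b_k|^2}{d_k}.
$$
The recursion $nb_n=\al\sum_{k=1}^nk\gamma_kb_{n-k}$ and the Cauchy--Schwarz inequality give $|b_n|^2/d_n^2\le(1+X_n)B_n$. Hence $B_{n+1}\le B_n\big(1+\frac{\al}{n+\al}X_n\big)$. Since $B_1=1$, we get
$$
\frac{|b_n|^2}{d_n^2}\le\exp\Big\{X_n+\sum_{m=1}^{n-1}\frac{\al X_m}{m+\al}\Big\}.
$$
Fix $k$ and let $r_m=d_{m-k}/d_m$. The coefficient of $k^2|\gamma_k|^2-1$ in the exponent is
$$
\al\Big(\frac{r_n}n+\sum_{m=k}^{n-1}\frac{\al r_m}{m(m+\al)}\Big)=\frac{\al r_n}k,
$$
because the $m$-th term of the sum equals $r_{m+1}(\frac1k-\frac1{m+1})-r_m(\frac1k-\frac1m)$.
\end{proof}

The second is the general inequality behind de Branges' proof of the Milin conjecture \cite{dB,FP}. Other applications of it can be found in \cite{MG,PS}.

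\begin{lemma}[de Branges' criterion]\label{deB}
Let $\sigma_1,\ldots,\sigma_n$ be real functions on $[0,\infty)$ which, with $\sigma_{n+1}\equiv0$, satisfy
\begin{equation}\label{sys}
\sigma_k+\frac{\sigma_k'}k=\sigma_{k+1}-\frac{\sigma_{k+1}'}{k+1},\qquad 1\le k\le n.
\end{equation}
If $\sigma_k'\le0$ on $[0,\infty)$ for all $k$, then $\sum_{k=1}^n\sigma_k(0)\big(k|\gamma_k|^2-\frac1k\big)\le0$ for all $f\in S$.
\end{lemma}

We next describe the passage to the limit $n\to\infty$. For $\al>0$ and $g(w)=\sum g_jw^j$ analytic at the origin, let
$$
L_\al(g)=\sum_{j=0}^\infty\frac{g_j}{(\al)_{2j}}.
$$
By Cauchy's estimates, $L_\al$ is bounded with respect to the supremum norm on any disk centered at the origin. We may therefore apply it under integral signs and to error terms that are uniform near $w=0$. We will also use the identity
\begin{equation}\label{coef}
[z^n]\frac{K(z)^j}{(1-z)^{\al}}=d_{n-j}(\al+2j)=d_n(\al)\,\frac{(-1)^j(-n)_j(n+\al)_j}{(\al)_{2j}},\qquad n,j\ge0.
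\end{equation}

\begin{lemma}\label{lim}
If $g$ is analytic at the origin, $\al>0$ and $n^2\tau_n\to1$, then
$$
\frac1{d_n(\al)}\,[z^n]\frac{g(\tau_nK(z))}{(1-z)^\al}\longrightarrow L_\al(g).
$$
\end{lemma}

\begin{proof}
By \eqref{coef} the left-hand side equals
$$
\sum_{j=0}^n\frac{g_j}{(\al)_{2j}}\prod_{l=0}^{j-1}\tau_n(n-l)(n+\al+l).
$$
Each factor of the product tends to $1$ and is bounded in modulus by $|\tau_n|n(n+\al)$. Dominated convergence completes the proof.
\end{proof}

Let $\mathcal F_R$, $R>0$, be the set of univalent functions $\Phi(w)=w+\ldots$ in $\C\setminus(-\infty,-1/R]$. If $\Phi\in\mathcal F_R$ and $0<\tau\le4/R$, then
\begin{equation}\label{ftau}
f_\tau(z)=\tau^{-1}\Phi(\tau K(z))
\end{equation}
belongs to $S$. Compositions of this kind are a classical device in the study of large coefficients (compare \cite{Ne,HH}). Since $(f_\tau(z)/z)^\la=(1-z)^{-2\la}g(\tau K(z))$ with $g=(\Phi/w)^\la$, Lemma \ref{lim} gives
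\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{M_n(\la)}{d_n(2\la)}\ge\big|L_{2\la}\big((\Phi/w)^\la\big)\big|.
\end{equation}
If $\Phi$ has real coefficients then the same holds for $M_n^\R(\la)$.

We will choose $\Phi$ with the help of the next lemma. Up to a change of scale, \eqref{Phi} is Bombieri's formula \cite[(4.1)]{Bom} (see also \cite{Le,Ef}). A derivation is given in the appendix. From now on
$$
U=1+uw,\qquad V=1+vw.
$$

\begin{lemma}\label{var}
Let $\phi$ be a real step function on $[0,R]$. For real $\ve$ there are $\Phi_\ve,\Psi_\ve\in\mathcal F_R$, the latter with real coefficients, such that as $\ve\to0$
\begin{align}
\frac{\Phi_\ve(w)}w=1&+i\ve\int_0^R\frac{w\,\phi(u)}{\sqrt U}\,du-\ve^2\int_0^R\frac{w\,\phi(u)^2}U\,du\label{Phi}\\
&-\frac{\ve^2}2\int_0^R\!\!\int_0^u\Big(3+\frac1V\Big)\frac{w^2\phi(u)\phi(v)}{\sqrt{UV}}\,dv\,du+O(\ve^3),\notag\\
\frac{\Psi_\ve(w)}w=1&-\ve^2\int_0^R\frac{w\,\phi(u)^2}U\,du+O(\ve^3),\label{Psi}
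\end{align}
uniformly in a neighborhood of $w=0$.
\end{lemma}

We need the values of $L_\al$ on these integrands. Expanding the sine and integrating term by term, we see that
\begin{equation}\label{leg}
L_\al\Big(\frac wU\Big)=\frac1{\sqrt u}\int_0^1(1-t)^{\al-1}\sin(t\sqrt u)\,dt,\qquad L_1\Big(\frac wU\Big)=\frac{1-\cos\sqrt u}u.
\end{equation}
The other terms lead to the continuous real functions
$$
\ell_j(u)=L_j\Big(\frac w{\sqrt U}\Big),\quad j=1,2,\qquad m_j(u,v)=L_1\Big(\frac{w^2}{V^j\sqrt{UV}}\Big),\quad j=0,1.
$$

\begin{lemma}\label{ker}
Fix $\eta\in[0,2\pi]$, let $p=q+\eta$, and let $q\to\infty$ through multiples of $2\pi$. Then
$$
\ell_j(p^2)=\frac1{jp}+O(q^{-5/2}),\qquad m_0(p^2,q^2)=\frac1{2pq}+O(q^{-4}),
$$
and $q^3m_1(p^2,q^2)\to-\omega(\eta)$, where
$$
\omega(\eta)=\frac1\pi\int_0^1\sqrt{\frac{1-t}t}\,\sin(\eta t)\,dt.
$$
\end{lemma}

\begin{proof}
For $j=1,2$ we have $L_j(g)=\frac1{2\pi i}\oint e^ss^{-j}g(s^{-2})\,ds$, the integral being over a large circle. Hence $\ell_j(p^2)$, $m_0(p^2,q^2)$ and $m_1(p^2,q^2)$ are equal to $\frac1{2\pi i}\oint e^sE(s)\,ds$, where $E(s)$ is, respectively,
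$$
\frac1{s^{j+1}(s^2+p^2)^{1/2}},\qquad\frac1{s^3(s^2+p^2)^{1/2}(s^2+q^2)^{1/2}},\qquad\frac1{s(s^2+p^2)^{1/2}(s^2+q^2)^{3/2}}.
$$
Because $e^s$ decays to the left, we may replace the circle by the boundary of the half-strip $\{\re s<1,\ |\im s|<q+8\}$. On this boundary $(s^2+p^2)^{1/2}=(s-ip)^{1/2}(s+ip)^{1/2}$ with principal branches, and likewise for $q$. These formulas continue $E$ to the half-strip, apart from a pole at $0$ and horizontal cuts running to the left from $\pm ip$ and $\pm iq$.

Let $\mathcal C$ be the positively oriented boundary of $\{\re\zeta<1,\ |\im\zeta|<8\}$. Each of our integrals is the residue at $0$ plus the contributions of $iq+\mathcal C$ and $-iq+\mathcal C$, which are complex conjugates. The residues for $\ell_1,\ell_2,m_0,m_1$ are
$$
\frac1p,\qquad\frac1{2p}-\frac1{2p^3},\qquad\frac1{2pq}\Big(1-\frac1{p^2}-\frac1{q^2}\Big),\qquad\frac1{pq^3}.
$$
On $iq+\mathcal C$ the numbers $|s-ip|$ and $|s-iq|$ are at least $1$, while $|s|$, $|s+ip|$ and $|s+iq|$ are at least $q/2$ for large $q$. This contour therefore contributes $O(q^{-5/2})$ to $\ell_j$ and $O(q^{-4})$ to $m_0$.

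For $m_1$ we put $s=iq+\zeta$. Then $e^s=e^\zeta$ and $s(s+ip)^{1/2}(s+iq)^{3/2}\sim-4iq^3$. By dominated convergence, $q^3$ times the contribution of $iq+\mathcal C$ tends to
$$
\frac i4\cdot\frac1{2\pi i}\int_{\mathcal C}\frac{e^\zeta\,d\zeta}{\zeta^{3/2}(\zeta-i\eta)^{1/2}}=\frac i4\int_0^1\frac{(1-t)^{1/2}}{\Gamma(3/2)}\,\frac{t^{-1/2}e^{i\eta t}}{\Gamma(1/2)}\,dt,
$$
where we used the convolution theorem for the Laplace transform. Twice the real part of this number is $-\omega(\eta)$.
\end{proof}

Our last lemma takes the place of the Askey--Gasper inequality in de Branges' proof. The idea of reducing such an inequality to Clausen's identity is due to Askey and Gasper \cite{AG}. The way we recognize a moment sequence is a known criterion for quotients of gamma functions (see \cite{GI}).

\begin{lemma}\label{pos}
Let $\la\ge4/5$, and let $k\ge1$ and $m\ge0$ be integers. Then
\begin{equation}\label{4F3}
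\sum_{j=0}^m\frac{(-m)_j\,(m+2k+2\la-\frac12)_j\,(k+\frac12)_j\,(k+1)_j}{j!\,(2k+1)_j\,(k+\la)_j\,(k+\la+\frac12)_j}\,y^j\ge0,\qquad0\le y\le1.
\end{equation}
\end{lemma}

\begin{proof}
Let $A=k+\la-\frac14$. By Clausen's identity,
$$
C(y):=\sum_{j=0}^m\frac{(-m)_j(m+2A)_j(A)_j}{j!\,(2A)_j(A+\frac12)_j}\,y^j={}_2F_1\big(-\tfrac m2,\tfrac m2+A;A+\tfrac12;y\big)^2
$$
for $0\le y<1$, so $C\ge0$ on $[0,1]$. The polynomial in \eqref{4F3} is obtained by multiplying the $j$-th coefficient of $C$ by
$$
\mu_j=\frac{(k+\frac12)_j\,(k+1)_j\,(k+\la+\frac14)_j\,(2k+2\la-\frac12)_j}{(k+\la-\frac14)_j\,(k+\la)_j\,(k+\la+\frac12)_j\,(2k+1)_j}.
$$
It is enough to show that $\mu_j=\int x^j\,d\mu(x)$ for a positive measure $\mu$ on $[0,1]$, since the sum in \eqref{4F3} is then $\int C(xy)\,d\mu(x)$.

Let $N(x)=\sum x^a-\sum x^b$, where $a$ runs over the four parameters in the numerator of $\mu_j$ and $b$ over the four in the denominator. The formula $\log\frac ab=\int_0^1\frac{x^b-x^a}{x\log(1/x)}dx$ gives
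$$
\log\mu_j=\int_0^1(x^j-1)\,d\nu(x),\qquad d\nu(x)=\frac{N(x)\,dx}{x(1-x)\log(1/x)}.
$$
Both sets of parameters have the sum $5k+3\la+\frac54$. Thus $N(1)=N'(1)=0$ and $\nu$ is finite. Suppose that $N\ge0$ on $(0,1)$. Then
$$
\mu_j=e^{-\nu([0,1])}\sum_{l=0}^\infty\frac1{l!}\Big(\int_0^1x^j\,d\nu\Big)^l
$$
is the $j$-th moment of a positive combination of the multiplicative convolution powers of $\nu$, as required.

To prove that $N\ge0$, set $\xi=x^{1/4}$ and $\theta=x^{\la-3/4}$, both in $(0,1)$. Then
\begin{align*}
\frac{N(x)}{x^{k+1/2}}&=1+\xi^2-\theta(1+\xi-\xi^2+\xi^3)-\xi^{4k+2}(1-\theta^2)\\
&\ge1+\xi^2-\theta(1+\xi-\xi^2+\xi^3)-\xi^6(1-\theta^2).
\end{align*}
The last expression decreases in $\theta\in(0,1)$, because $2\xi^6\le1+\xi-\xi^2+\xi^3$. We may therefore assume that $\la=4/5$. In that case $\xi=\theta^5$ and the expression is
$$
1-\theta-\theta^6+\theta^{10}+\theta^{11}-\theta^{16}-\theta^{30}+\theta^{32}.
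$$
This polynomial is the product of $(1-\theta)^2$ and
$$
(1-\theta^7)^2\sum_{j=0}^5\theta^j+\theta^7(1-\theta^2)(1-\theta^3)+\sum_{j=15}^{29}\theta^j+\sum_{j=20}^{30}\theta^j,
$$
so it is non-negative.
\end{proof}

There is little room for improvement in this lemma. For $k=m=y=1$, inequality \eqref{4F3} holds only if $\la\ge(\sqrt{17}-1)/4=0.780\ldots$

\section{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose first that $\la<1/2$. By \eqref{Psi},
$$
L_{2\la}\big((\Psi_\ve/w)^\la\big)=1-\la\ve^2\int_0^RL_{2\la}\Big(\frac wU\Big)\phi(u)^2\,du+O(\ve^3).
$$
The function $(1-t)^{2\la-1}$ is strictly increasing, so \eqref{leg} shows that $L_{2\la}(w/U)<0$ at $u=4\pi^2$. We take $R=40$ and let $\phi$ be the characteristic function of a short interval around $4\pi^2$. For small $\ve\ne0$, inequality \eqref{lower} now gives \eqref{fail}, even with $M_n^\R(\la)$ in place of $M_n(\la)$.

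We turn to $\la=1/2$. Taking the square root in \eqref{Phi}, and writing the square of the first integral as twice an integral over $v<u$, we obtain
\begin{align*}
\sqrt{\frac{\Phi_\ve(w)}w}=1&+\frac{i\ve}2\int_0^R\frac{w\,\phi(u)}{\sqrt U}\,du-\frac{\ve^2}2\int_0^R\frac{w\,\phi(u)^2}U\,du\\
&-\frac{\ve^2}4\int_0^R\!\!\int_0^u\Big(2+\frac1V\Big)\frac{w^2\phi(u)\phi(v)}{\sqrt{UV}}\,dv\,du+O(\ve^3).
\end{align*}
In view of \eqref{leg} it follows that
\begin{equation}\label{exp}
\big|L_1\big(\sqrt{\Phi_\ve/w}\,\big)\big|^2=1+\ve^2J(\phi)+O(\ve^3),
\end{equation}
where
\begin{equation}\label{J}
J(\phi)=-\int_0^R\frac{1-\cos\sqrt u}u\,\phi(u)^2\,du+\frac12\int_0^R\!\!\int_0^uG(u,v)\phi(u)\phi(v)\,dv\,du
\end{equation}
and
$$
G(u,v)=\ell_1(u)\ell_1(v)-2m_0(u,v)-m_1(u,v).
$$
We will find a $\phi$ with $J(\phi)>0$.

When we substitute the expansions of Lemma \ref{ker} in $G$, the terms $1/(pq)$ cancel. Thus, as $q\to\infty$ through multiples of $2\pi$,
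\begin{equation}\label{G}
q^3\,G\big((q+\eta)^2,q^2\big)\longrightarrow\omega(\eta),\qquad0\le\eta\le2\pi.
\end{equation}
Clearly $\omega(0)=0$. Also $\omega(2\pi)>0$, since $\sqrt{(1-t)/t}$ is strictly decreasing. We can therefore fix a large multiple $q$ of $2\pi$ such that, with $p=q+2\pi$,
$$
\Delta:=\tfrac12G(p^2,q^2)+\tfrac14G(p^2,p^2)+\tfrac14G(q^2,q^2)>0.
$$
Let $R=p^2+1$. For $0<\delta<1$ let $\phi_\delta=1/\delta$ on $[q^2,q^2+\delta]\cup[p^2,p^2+\delta]$ and $\phi_\delta=0$ elsewhere. On these two intervals $1-\cos\sqrt u=O(\delta^2)$, so the first term of $J(\phi_\delta)$ is $O(\delta)$. The second term tends to $\Delta$ as $\delta\to0$, because $G$ is continuous.

We fix $\delta$ so that $J(\phi_\delta)>0$, and then $\ve$ so that the left-hand side of \eqref{exp} exceeds $1$. For this one function $\Phi=\Phi_\ve$ the number $L_{2\la}((\Phi/w)^\la)$ depends continuously on $\la$. Its modulus is therefore greater than $1$ for all $\la$ in a neighborhood of $1/2$, and \eqref{lower} proves \eqref{fail} there.

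It remains to prove \eqref{succ}. Let $\Phi\in\mathcal F_R$, write $\Lambda_j=L_j(\Phi/w)$ and suppose that $\Lambda_2\ne0$. Consider the function \eqref{ftau} with $\tau=n^{-2}$. Lemma \ref{lim}, applied to $g=\Phi/w$ with $\al=1$ and with $\al=2$, shows that its coefficients satisfy $a_{n+1}-a_n\to\Lambda_1$ and $a_{n+1}/n\to\Lambda_2$. Hence
$$
|a_{n+1}|-|a_n|\longrightarrow\frac{\re(\Lambda_1\overline{\Lambda_2})}{|\Lambda_2|}.
$$
For $\Phi=\Phi_\ve$ we have $\Lambda_j=1+i\ve x_j+\ve^2y_j+O(\ve^3)$, where $x_j=\int\ell_j\phi$ and $y_j$ are real. The limit is then
$$
1+\ve^2\big(y_1+x_1x_2-\tfrac12x_2^2\big)+O(\ve^3).
$$
By \eqref{Phi}, the coefficient of $\ve^2$ is given by \eqref{J} with $G$ replaced by
$$
2\ell_1(u)\ell_2(v)+2\ell_2(u)\ell_1(v)-2\ell_2(u)\ell_2(v)-3m_0(u,v)-m_1(u,v).
$$
The terms $1/(pq)$ cancel again, since $1+1-\frac12-\frac32=0$. So this kernel also satisfies \eqref{G}. Choosing $q$, $\delta$ and $\ve$ as before, we make the limit greater than $1$.
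\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem \ref{T1}, the numbers $\max|c_{2n+1}|=M_n(\frac12)$ exceed a fixed constant greater than $1$ for all large $n$. For each of the finitely many remaining $n\ge2$ we have $M_n(\frac12)>1$ by \cite{SS}. This proves (a). For the functions \eqref{ftau} with $\tau=n^{-2}$, Lemma \ref{lim} shows that $b_n(\frac12,f_\tau)$ and $b_{n+1}(\frac12,f_\tau)$ have the same limit $L_1(\sqrt{\Phi/w})$, which gives (b). Finally, (c) follows from (a) and Lemma \ref{LM} with $\la=1/2$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\al=2\la\in[\frac85,2)$ and $d_n=d_n(\al)$. For $\beta>0$, $n\ge0$ and $k\ge1$ we define
$$
\sigma_k^{n,\beta}(t)=(-1)^k\sum_{j=k}^n\frac kj\binom{2j}{j-k}\frac{(-n)_j(n+\beta)_j}{(\al)_{2j}}\,e^{-jt},
$$
which is zero for $k>n$. For each $j$ the functions $(-1)^kk\binom{2j}{j-k}e^{-jt}$ solve \eqref{sys}, because $(j-k)\binom{2j}{j-k}=(j+k+1)\binom{2j}{j-k-1}$. Hence the $\sigma_k^{n,\beta}$ solve it too.

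Lagrange's inversion formula gives
$$
z^k=\sum_{j\ge k}(-1)^{j-k}\frac kj\binom{2j}{j-k}K(z)^j.
$$
Multiplying by $(1-z)^{-\al}$ and using \eqref{coef}, we find that
\begin{equation}\label{ces}
\sigma_k^{n,\al}(0)=\frac{d_{n-k}}{d_n}.
\end{equation}
Thus the choice $\beta=\al$ produces the weights of Lemma \ref{LM}. We will use $\beta=\al-\frac12$ instead.

Let $\sigma_k=\sigma_k^{n,\al-1/2}$ for $1\le k\le n$. We differentiate, replace $j$ by $k+j$, and use
$$
\binom{2k+2j}j=\frac{4^j(k+\frac12)_j(k+1)_j}{j!\,(2k+1)_j},\qquad(\al)_{2k+2j}=(\al)_{2k}\,4^j(k+\la)_j(k+\la+\tfrac12)_j.
$$
This shows that $-\sigma_k'(t)$ is the sum in \eqref{4F3}, with $m=n-k$ and $y=e^{-t}$, multiplied by the positive factor
$$
k\,\frac{(-1)^k(-n)_k(n+\al-\frac12)_k}{(\al)_{2k}}\,e^{-kt}.
$$
By Lemmas \ref{pos} and \ref{deB},
\begin{equation}\label{new}
\sum_{k=1}^n\sigma_k(0)\Big(k|\gamma_k|^2-\frac1k\Big)\le0,\qquad f\in S.
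\end{equation}

We now compare $\sigma_k(0)$ with \eqref{ces}. Equating the coefficients of $(1+x)^j$ in the classical connection formula for Jacobi polynomials \cite[18.18.14]{DLMF} gives, for all $j\ge0$,
$$
(-n)_j(n+\beta)_j=n!\sum_{l=0}^n\binom{\al-\beta}{n-l}\frac{(2l+\al)(n+\beta)_l}{(\al)_{n+l+1}}\,d_l\,(-l)_j(l+\al)_j.
$$
With $\beta=\al-\frac12$, this and \eqref{ces} yield
$$
\sigma_k(0)=\sum_{l=0}^n\binom{1/2}{n-l}g_l\,d_{l-k},\qquad g_l=n!\,\frac{(2l+\al)(n+\al-\frac12)_l}{(\al)_{n+l+1}}.
$$
The positive numbers $g_0,\ldots,g_n$ increase. Indeed,
$$
\frac{g_{l+1}}{g_l}=\frac{2l+\al+2}{2l+\al}\cdot\frac{n+l+\al-\frac12}{n+l+\al+1}\ge1
$$
is equivalent to $2n-l+\la-1\ge0$. Put
$$
e_j=\binom{1/2}j\frac{g_{n-j}}{g_n},\qquad E_j=e_j+\ldots+e_n.
$$
Then $e_0=1$, $e_1>0$, and $e_1,\ldots,e_n$ alternate in sign and decrease in modulus. Consequently $E_0\ge1$, and $|E_j|\le|e_j|\le\big|\binom{1/2}j\big|$ for $j\ge1$.

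Let $m=n-k$. Since $d_l-d_{l-1}=d_l(\al-1)$, summation by parts gives
$$
\frac{\sigma_k(0)}{g_n}=\sum_{j=0}^ne_jd_{m-j}=E_0d_m-\sum_{j=1}^nE_j\,d_{m+1-j}(\al-1).
$$
The modulus of the last sum is at most
$$
[z^{m+1}]\frac{1-\sqrt{1-z}}{(1-z)^{\al-1}}=d_{m+1}(\al-1)-d_{m+1}(\al-\tfrac32)\le d_{m+1}(\al-1)\le d_m(\al-1),
$$
where we used $\frac32<\al<2$. The last two numbers are $d_{m+1}-d_m$ and $d_m-d_{m-1}$. Dividing by $E_0\ge1$, we arrive at
\begin{equation}\label{sand}
d_{n-1-k}\le\frac{\sigma_k(0)}{E_0g_n}\le d_{n+1-k},\qquad1\le k\le n.
\end{equation}

We apply \eqref{new} and \eqref{sand} with $n+1$ in place of $n$ and obtain
$$
\sum_{k=1}^nd_{n-k}\,k|\gamma_k|^2\le\sum_{k=1}^{n+2}\frac{d_{n+2-k}}k.
$$
Differentiation of $(1-z)^{-\al}$ with respect to $\al$ shows that $\sum_{k=1}^nd_{n-k}/k=d_nH_n$, where $H_n=\sum_{j=0}^{n-1}1/(j+\al)$. Moreover,
$$
\frac{d_{n+2}}{d_n}\le1+\frac2{n+1},\qquad H_{n+2}-H_n\le\frac2{n+1},\qquad H_{n+2}\le\sum_{j=0}^{n+1}\frac1{j+\frac32}\le\log(n+3).
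$$
Therefore
$$
\frac1{d_n}\sum_{k=1}^nd_{n-k}\Big(k|\gamma_k|^2-\frac1k\Big)\le\frac{d_{n+2}}{d_n}H_{n+2}-H_n\le\frac{2+2\log(n+3)}{n+1},
$$
and Lemma \ref{LM} proves \eqref{upper}. In particular, $0\le M_n(\la)-d_n=O(n^{\al-2}\log n)$, which tends to zero.

Finally, we show that $M_n(\la)>d_n$ for large $n$. Take $R=4$ in \eqref{Psi} and let $f=\Psi_\ve\circ K\in S$. If $u=2-2\cos\theta$ then $K/(1+uK)=\sum_k\frac{\sin k\theta}{\sin\theta}z^k$, so
$$
b_n(\la,f)=d_n-\la\ve^2\int_0^4\frac{S_n(\theta)}{\sin\theta}\,\phi(u)^2\,du+O(\ve^3),\qquad S_n(\theta)=\sum_{k=1}^nd_{n-k}\sin k\theta.
$$
It is enough to find a point of $(0,\pi)$ where $S_n<0$ and to concentrate $\phi$ near it. Summation by parts gives
$$
S_n(\theta)=\frac{d_n}2\cot\frac\theta2+\im\Big(\frac{e^{in\theta}}{1-e^{-i\theta}}\sum_{j=0}^nd_j(\al-1)e^{-ij\theta}\Big).
$$
Since $d_j(\al-1)$ decreases to zero, the last sum converges to $(1-e^{-i\theta})^{1-\al}$ uniformly near $\theta=\pi$. Choose $\theta_n\in[\pi-\frac{2\pi}n,\pi)$ with $e^{in\theta_n}=-i$. As $d_n=o(n)$, we get $S_n(\theta_n)\to-2^{-\al}<0$.
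\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
The case $\la<1/2$ was settled at the start of the proof of Theorem \ref{T1}, and for $\la\ge1$ the Koebe function is extremal in all of $S$. So let $\al=2\la\in[1,2)$ and $d_n=d_n(\al)$.

For each $n\ge2$ let $f=f_n$ attain $M_n^\R(\la)$, and write $h=(f/z)^\la=\sum b_mz^m$. The constants below do not depend on $n$. Since $d_m$ is non-decreasing, Lemma \ref{LM}, inequality \eqref{milin} and a summation by parts give
\begin{equation}\label{dom}
|b_m|\le e\,d_m\le e\,d_n,\qquad0\le m\le n.
\end{equation}

We first show that neighboring coefficients are close, following Goluzin's classical argument for successive coefficients. Let $r=1-1/n$ and let $z_1$ be a point of $|z|=r$ where $|f|$ is largest. Replacing $f(z)$ by $-f(-z)$ if necessary, we assume that $\re z_1\ge0$. Goluzin's inequality \cite[Ch.~4]{Du} states that on this circle
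$$
\Big|\frac1{f(z)}-\frac1{f(z_1)}\Big|\ge(1-r^2)\Big|\frac1z-\frac1{z_1}\Big|,
$$
whence $|z-z_1||f(z)|\le2n$. Also $|f|\le n^2$ there, and
$$
\int_{|z|=r}|f|^{1/2}\,|dz|=O(\log n),\qquad\int_{|z|=r}\Big|\frac{h'}h\Big|^2|dz|=O(n\log n).
$$
The first estimate follows from Prawitz' theorem \cite[Ch.~2]{Du}. The second follows from Parseval's formula, $kr^k\le n$ and \eqref{milin}. Hence
$$
\int_{|z|=r}|h|\,|dz|=O(n^{\al-1}\log n),\qquad\int_{|z|=r}|z-z_1|^2|h|^2\,|dz|=O(n^{\al-1/2}\log n),
$$
and by the Cauchy--Schwarz inequality
$$
\int_{|z|=r}\big|\big((z-z_1)h\big)'\big|\,|dz|=O\big(n^{\al-1}\log n+n^{\al/2+1/4}\log n\big)=o(n^\al).
$$
Cauchy's formula now gives $b_{m-1}-z_1b_m=o(d_n)$, uniformly for $n/2\le m\le n$. The $b_m$ are real and $|b_n|\ge d_n$, so taking imaginary parts for $m=n$ shows that $z_1\to1$. Thus $b_{n-j}-b_n=o(d_n)$ for every fixed $j$. By \eqref{dom} and the convergence of $\sum_j|\binom\al j|$, we conclude that
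\begin{equation}\label{av}
[z^n]\,(1+z)^\al h(z)=2^\al b_n+o(d_n).
\end{equation}

On the other hand, $f$ is typically real, so $(1-z^2)f(z)/z$ has positive real part \cite[Ch.~2]{Du}. The same is then true of the geometric mean
$$
P(z)=\Big(\frac{(1-z^2)f(z)}z\cdot\frac{1+z}{1-z}\Big)^{1/2},
$$
and $P^\al=(1+z)^\al h$. Brannan, Clunie and Kirwan \cite{BCK} proved that if $\re P>0$, $P(0)=1$ and $\al\ge1$, then $P^\al$ is an average of the functions $\big(\frac{1+xz}{1-xz}\big)^\al$ with respect to a probability measure on $|x|=1$. The left-hand side of \eqref{av} therefore has modulus at most
$$
[z^n]\Big(\frac{1+z}{1-z}\Big)^\al=2^\al d_n+o(d_n).
$$
Hence $d_n\le|b_n|\le d_n+o(d_n)$, as claimed.
\end{proof}

\section{Appendix: Calculation of the variations}

Here we prove Lemma \ref{var}. We use the following form of Loewner's theorem \cite[Ch.~6]{Po}. Suppose that $p(z,t)$ is analytic in $z\in\D$ and measurable in $t\ge0$, with $\re p>0$ and $p(0,t)=1$. If
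$$
\dot\zeta=-\zeta\,p(\zeta,t),\qquad\zeta(0)=z,
$$
then $f(z)=\lim_{t\to\infty}e^t\zeta(t)$ exists and belongs to $S$.

We introduce the variables
$$
u=Re^{-t},\qquad W=\frac4uK(\zeta),\qquad Z=\frac{1+\zeta}{1-\zeta}=\sqrt{1+uW}.
$$
At $u=R$ we have $W=w:=4K(z)/R$, and $W\to4f(z)/R$ as $u\to0$. Thus the map $w\mapsto W|_{u=0}$ belongs to $\mathcal F_R$. Since $\zeta K'(\zeta)/K(\zeta)=Z$, the differential equation becomes
$$
-\frac uW\frac{dW}{du}=1-Zp.
$$
Let $T=\ve\phi(u)$ and choose
$$
p=p_T=\frac{1-iTZ}{Z-iT}=\frac{1-\kappa\zeta}{1+\kappa\zeta},\qquad\kappa=\frac{1+iT}{1-iT}.
$$
Then $1-Zp_T=iTuW/(Z-iT)$, and so
\begin{equation}\label{int}
W(v)=w+\int_v^R\frac{i\ve\phi(u)\,W(u)^2}{\sqrt{1+uW(u)}-i\ve\phi(u)}\,du.
\end{equation}
The integrand is analytic in $(W,\ve)$ near $(0,0)$, uniformly in $u$, and vanishes at $W=0$. Hence $\Phi_\ve(w)=W(0)$ is analytic in $(w,\ve)$ near $(0,0)$, and we may expand it in powers of $\ve$.

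To first order, \eqref{int} gives
$$
W(v)=w+i\ve\int_v^R\frac{w^2\phi(u)}{\sqrt U}\,du+O(\ve^2).
$$
We substitute this back in \eqref{int} and use
$$
\frac{\partial}{\partial w}\Big(\frac{w^2}{\sqrt V}\Big)=\frac w{2\sqrt V}\Big(3+\frac1V\Big).
$$
The coefficient of $\ve^2$ in $W(0)$ is then
$$
-\int_0^R\frac{w^2\phi(u)^2}U\,du-\int_0^R\frac{w\,\phi(v)}{2\sqrt V}\Big(3+\frac1V\Big)\int_v^R\frac{w^2\phi(u)}{\sqrt U}\,du\,dv,
$$
which proves \eqref{Phi}.

For $\Psi_\ve$ we choose $p=\frac12(p_T+p_{-T})$. This function has real coefficients, and hence so does the resulting map. The integrand in \eqref{int} is replaced by its even part in $\ve$, namely
$$
-\frac{\ve^2\phi(u)^2\,W^2}{1+uW+\ve^2\phi(u)^2},
$$
and \eqref{Psi} follows.

\begin{thebibliography}{99}

\bibitem{AG} R. Askey and G. Gasper, Positive Jacobi polynomial sums II, \emph{Amer. J. Math.} 98 (1976), 709--737.

\bibitem{Bom} E. Bombieri, On the local maximum property of the Koebe function, \emph{Invent. Math.} 4 (1967), 26--67.

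\bibitem{dB} L. de Branges, A proof of the Bieberbach conjecture, \emph{Acta Math.} 154 (1985), 137--152.

\bibitem{BCK} D. A. Brannan, J. G. Clunie and W. E. Kirwan, On the coefficient problem for functions of bounded boundary rotation, \emph{Ann. Acad. Sci. Fenn. Ser. A I} 523 (1973).

\bibitem{Du} P. L. Duren, \emph{Univalent Functions}, Springer, New York, 1983.

\bibitem{Ef} I. Efraimidis, On the failure of Bombieri's conjecture for univalent functions, arXiv:1612.07242.

\bibitem{FS} M. Fekete and G. Szeg\H o, Eine Bemerkung \"uber ungerade schlichte Funktionen, \emph{J. London Math. Soc.} 8 (1933), 85--89.

\bibitem{FP} C. H. FitzGerald and Ch. Pommerenke, The de Branges theorem on univalent functions, \emph{Trans. Amer. Math. Soc.} 290 (1985), 683--690.

\bibitem{GR} R. Greiner and O. Roth, On support points of univalent functions and a disproof of a conjecture of Bombieri, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3657--3664.

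\bibitem{GI} A. Z. Grinshpan and M. E. H. Ismail, Completely monotonic functions involving the gamma and $q$-gamma functions, \emph{Proc. Amer. Math. Soc.} 134 (2006), 1153--1160.

\bibitem{H55} W. K. Hayman, The asymptotic behaviour of $p$-valent functions, \emph{Proc. London Math. Soc.} (3) 5 (1955), 257--284.

\bibitem{H63} W. K. Hayman, On successive coefficients of univalent functions, \emph{J. London Math. Soc.} 38 (1963), 228--243.

\bibitem{HH} W. K. Hayman and J. A. Hummel, Coefficients of powers of univalent functions, \emph{Complex Variables Theory Appl.} 7 (1986), 51--70.

\bibitem{HL} W. K. Hayman and E. F. Lingham, \emph{Research Problems in Function Theory (New Edition)}, arXiv:1809.07200.

\bibitem{Le} Y. J. Leung, On the Bombieri numbers for the class $S$, \emph{J. Anal.} 24 (2016), 229--250.

\bibitem{LP} J. E. Littlewood and R. E. A. C. Paley, A proof that an odd schlicht function has bounded coefficients, \emph{J. London Math. Soc.} 7 (1932), 167--169.

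\bibitem{Mi} I. M. Milin, \emph{Univalent Functions and Orthonormal Systems}, Amer. Math. Soc., Providence, 1977.

\bibitem{MG} I. M. Milin and A. Z. Grinshpan, Logarithmic coefficients means of univalent functions, \emph{Complex Variables Theory Appl.} 7 (1986), 139--147.

\bibitem{Ne} Z. Nehari, On the coefficients of univalent functions, \emph{Proc. Amer. Math. Soc.} 8 (1957), 291--293.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge Univ. Press, 2010.

\bibitem{Po} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{PS} S. Ponnusamy and T. Sugawa, Sharp inequalities for logarithmic coefficients and their applications, arXiv:1903.09974.

\end{thebibliography}

\end{document}
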